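\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{\mathsf P}
\def\E{\mathsf E}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\cY{\mathcal Y}
\def\ud{\mathrm d}
\def\e{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oJ}{\overline J}
\newcommand{\uJ}{\underline J}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Markovian equilibria with one informed player]{Existence of Markovian perfect Bayesian equilibria\\ in zero-sum stopping games with one informed player}
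\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a general existence theorem for perfect Bayesian equilibria in continuous-time zero-sum stopping games with one informed player and a strict second-mover advantage. The state may be a diffusion of any dimension and the payoffs need only be bounded and continuous. The private information ranges over a compact metric space, and it may concern the payoffs, the drift or the future of the state. The informed player's equilibrium strategy is Markovian in the state and in her opponent's belief, and it is optimal from every state and every belief. The uninformed player's strategy is a function of the state and of the continuation values of the informed player's types. An example shows that these values cannot be replaced by the belief. No public randomisation and no smoothness of the value function are needed.
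\end{abstract}

\maketitle

\section{Introduction}

Two players watch a diffusion $X$, and either of them can end a zero-sum game by stopping, although each would prefer the other to do so. With symmetric information the solution of this Dynkin game is classical: a player stops when $X$ enters the set where the value function equals the corresponding payoff (see Ekstr\"om and Peskir \cite{EP}). This rule depends only on the current state, and it remains optimal after every history. Suppose now that the minimiser privately knows a random variable $\theta$, her type. This could be a parameter of the payoffs, the drift of $X$, or the point at which $X$ will leave a domain. The maximiser learns about $\theta$ from the path and from the fact that his opponent has not stopped, so the dynamics of his belief become part of the solution.

De Angelis, Hobson and Palczewski \cite{DHP} recently proposed a notion of perfect Bayesian equilibrium (PBE) for such games. Its strategies are Markovian in the state and the belief, and they form a saddle point from every position that this pair can reach. They constructed a PBE in closed form for a Brownian motion on $(0,1)$ whose exit point is known to the minimiser. Their construction starts from an ansatz, and it requires two types, one space dimension and smooth monotone payoffs satisfying several further inequalities.

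In this paper we determine what remains true without such structure (Theorem \ref{thm:main}). We allow any dimension, any compact space of types and any bounded continuous payoffs with a strict second-mover advantage, under a condition that excludes pre-emption at the horizon. We show that a PBE exists in which the informed player's strategy is Markovian in the state and the belief. The uninformed player's strategy is Markovian in the state and in his \emph{promise}, that is, the profile of continuation values of the different types. With finitely many types, the promise is the gradient of the value function in the belief wherever that gradient exists. In general it carries memory which cannot be dispensed with (Section \ref{sec:counter}). The theorem applies, for instance, when the minimiser foresees the exit point of a Brownian motion from a smooth domain of $\R^d$. For $d\ge2$ the belief in that game is infinite-dimensional.

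Dynkin games with asymmetric information were studied by viscosity methods by Gr\"un \cite{G}, and by Gensbittel and Gr\"un \cite{GG} for finite Markov chains. De Angelis, Ekstr\"om and Glover \cite{DEG} gave a verification theorem for a hidden drift with two values and solved an example. A recent explicit construction in a nonzero-sum game is due to Cao and Palczewski \cite{CP}. For general information structures, De Angelis, Merkulov and Palczewski \cite{DMP} proved that a saddle point exists, and De Angelis, Palczewski and Smith \cite{DPS} characterised saddle points by martingale conditions. These two results do not provide Markovian strategies, nor do they govern play after a player should have stopped. Under symmetric information, existence of Markov equilibria in randomised stopping times for one-dimensional diffusions is studied in \cite{CL,CS,DGM}. We know of no earlier general existence theorem for Markovian or sequentially rational equilibria in diffusive Dynkin games with asymmetric information.

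In discrete time, Markovian strategies can be built one period at a time, using the belief for the informed player and a vector of payoffs for the uninformed one (De Meyer \cite{DM}, Rosenberg \cite{R}; compare Abreu, Pearce and Stacchetti \cite{APS}). In continuous time, a limit of such strategies, or a Markov selection in the manner of Krylov \cite{K}, only produces a process on an enlarged probability space. This is not enough here. The uninformed player does not see the additional noise, so the process obtained need not be his belief.

Our proof has three steps. First, we break ties between optimal strategies with a strictly concave criterion. This borrows Krylov's idea of a secondary optimisation, but it stays within adapted strategies. The selection is time-consistent for as long as the uninformed player may still be in the game. Second, we split the state-belief space into a closed set $A$ and its complement. Outside $A$ the informed player can optimally wait. In $A$ some type is nearly willing to stop, and this forces an optimal strategy of the uninformed player to survive for a time whose mean is locally bounded below. Third, we alternate between waiting and following the selected strategy. The restarts cannot accumulate, and a uniqueness argument shows that the result does not depend on when they occur, which gives the Markov property.

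The theorem does not give closed formulae, and it does not cover non-compact type spaces or private information on both sides. We also assign no belief to histories at which every type should already have stopped. Such histories are excluded by definition in \cite{DHP}, and Theorem \ref{thm:main}(d) gives a simple condition under which they do not occur.

\subsection{Structure of the paper}
Section \ref{sec:problem} sets up the game and Section \ref{sec:pbe} defines the equilibrium. The three steps of the proof occupy Sections \ref{sec:sel}, \ref{sec:A} and \ref{sec:eq}. Section \ref{sec:ex} contains the applications and the counterexample. The basic properties of the value are proved in Appendix \ref{app}.

\section{Problem formulation}\label{sec:problem}

Let $(\Omega,\cF,\F,\P)$ be the canonical space of a $d$-dimensional Brownian motion $W$, with its augmented filtration and the shifts $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$. Stopping times refer to $\F$ and may be infinite. The state space $E$ is Polish and the type space $\Theta$ is compact metric. We write $\cM$ for the finite non-negative measures on $\Theta$ with the weak topology, $\pair\mu\phi=\int\phi\,\ud\mu$ and $|\mu|=\mu(\Theta)$.

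For each $x\in E$ we are given an $E$-valued process $X=X^x$ and strictly positive processes $L(\theta)=L^x(\theta)$, $\theta\in\Theta$. The measure $\P$ is a reference measure, and $L_t(\theta)$ is the likelihood of the history up to time $t$ under type $\theta$, possibly multiplied by a discount factor. Both players observe $W$. When $X$ solves an SDE with invertible diffusion coefficient, this is the same as observing $X$.

Player 1, the minimiser, also knows $\theta$. She chooses a time $\tau$ and Player 2, the maximiser, chooses a time $\sigma$. She pays him $f(X_\tau,\theta)$ if she stops first, $g(X_\sigma,\theta)$ if he does, and $h(X_\tau,\theta)$ in a tie. Nothing is paid if nobody stops. We put $F_t(\theta)=L_t(\theta)f(X_t,\theta)$, define $G$ and $H$ likewise, and let $L$, $F$, $G$, $H$ vanish at $t=\infty$. The following assumption is in force throughout.

\begin{assumption}\label{ass}\
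\begin{itemize}
\item[(i)] $X$ and $L$ are adapted and a.s.\ jointly continuous in $(t,x,\theta)$, with $X_0^x=x$ and $L_0^x=1$. For every stopping time $\eta$, a.s.\ on $\{\eta<\infty\}$ and with $z=X^x_\eta$,
\[
X^x_{\eta+t}=X^z_t\circ\vartheta_\eta,\qquad L^x_{\eta+t}(\theta)=L^x_\eta(\theta)\,\big(L^z_t(\theta)\circ\vartheta_\eta\big).
\]
\item[(ii)] Each $L^x(\theta)$ is a supermartingale. For every compact $K\subset E$ and every $n$, $\E[L^x_\tau(\theta)^2]$ is bounded over $x\in K$, $\theta\in\Theta$ and stopping times $\tau\le n$.
\item[(iii)] $f$ and $g$ are bounded and continuous, $h$ is Borel, $g\le h\le f$ and $g<f$.
\item[(iv)] For every compact $K\subset E$, with $\tau$ ranging over stopping times,
\[
\eps_n(K)\coloneqq\sup_{x\in K,\ \theta\in\Theta,\ \tau\ge n}\E\big[F^x_\tau(\theta)^-+G^x_\tau(\theta)^+\big]\longrightarrow0\quad\text{as $n\to\infty$}.
\]
\end{itemize}
\end{assumption}

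Condition (iv) says that neither player gains by pre-empting the terminal payoff. In Section \ref{sec:ex} we reduce exit times, finite horizons and non-zero terminal payoffs to this setting. We fix a bound $C\ge1$ for $|f|$ and $|g|$. The gap
\[
\gamma(x)\coloneqq\min_{\theta\in\Theta}\big(f(x,\theta)-g(x,\theta)\big)
\]
is continuous and positive, but it need not be bounded away from zero.

\begin{definition}
A strategy of Player 2 is an adapted, left-continuous, non-increasing process $y$ with values in $[0,1]$ and $y_0=1$. We denote the set of these by $\cY$. A strategy of Player 1 is an adapted, left-continuous, non-increasing $\cM$-valued process $\nu$. We denote the set of these by $\cN$, and by $\cN(\mu)$ the subset with $\nu_0=\mu$.
\end{definition}

These processes describe the usual randomised stopping times. For $r\in(0,1)$ let $\sigma(r)=\inf\{t:y_t<r\}$. If $r$ is drawn uniformly and independently of $W$, then $y_t$ is the conditional probability of $\{\sigma\ge t\}$ given $W$. By the Radon--Nikodym theorem with parameters, applied at rational times, every $\nu\in\cN(\mu)$ has the form $\nu_t(\ud\theta)=Z_t(\theta)\mu(\ud\theta)$ for a jointly measurable family $Z(\theta)\in\cY$. This family defines stopping times $\tau(\theta,r)$ in the same way. The two players draw independently, and their draws are included in $\E$ where appropriate.

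For $s=(x,\mu)\in E\times\cM$, the game $\cG(s)$ has strategy sets $\cN(\mu)$ and $\cY$ and payoff
\[
J(x;\nu,y)=\int_\Theta\E\big[F_\tau(\theta)\ind_{\{\tau<\sigma\}}+G_\sigma(\theta)\ind_{\{\sigma<\tau\}}+H_\tau(\theta)\ind_{\{\tau=\sigma\}}\big]\mu(\ud\theta).
\]
By (ii), $|J|\le C|\mu|$. Let $J^+$ and $J^-$ be the payoffs with $H$ replaced by $F$ and by $G$, respectively, so that $J^-\le J\le J^+$. We set
\[
\oJ(x;\nu)=\sup_{y\in\cY}J(x;\nu,y),\qquad \uJ(s;y)=\inf_{\nu\in\cN(\mu)}J(x;\nu,y),\qquad u^y(x,\theta)=\uJ\big((x,\delta_\theta);y\big).
\]
Thus $u^y(x,\theta)$ is the value of type $\theta$ against $y$, and $u^y\le f$. We call $u^y(x,\cdot)$ the \emph{promise} made by $y$.

Fix a dense sequence $(\phi_k)$ in $C(\Theta;[0,1])$ with $\phi_1=1$, and embed $\cM$ in $\ell^2$ by $\mu\mapsto(2^{-k}\pair\mu{\phi_k})_k$. We regard $\cY$ as a subset of $L^2(\e^{-t}\ud t\otimes\P)$, and $\cN$ as a subset of $\ell^2\times L^2(\e^{-t}\ud t\otimes\P;\ell^2)$ through $\nu\mapsto(\nu_0,\nu)$. Both carry the weak topology, which has the same Borel sets as the norm topology. The sets $\cY$ and $\{\nu:|\nu_0|\le c\}$ are convex and bounded. They are also norm closed, as one sees by passing to an a.e.\ convergent subsequence and taking the left-continuous version of the limit. Hence they are compact and metrisable.

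\begin{lemma}\label{lem:value}\
\begin{itemize}
\item[(a)] $\oJ$ and $\uJ$ do not change if $J$ is replaced by $J^+$ or $J^-$, and $\uJ(s;y)=\pair\mu{u^y(x,\cdot)}$.
\item[(b)] $\oJ$ is jointly lower semicontinuous and convex in $\nu$. The functions $\uJ$ and $u^y(x,\theta)$ are jointly upper semicontinuous and concave in $y$.
\item[(c)] The value $V(s)\coloneqq\min_{\nu\in\cN(\mu)}\oJ(x;\nu)=\max_{y\in\cY}\uJ(s;y)$ exists and is continuous.
\end{itemize}
\end{lemma}

The proof follows the minimax method of Touzi and Vieille \cite{TV} and of \cite{DMP}. We give it in Appendix \ref{app}, because $\sup_t|F_t(\theta)|$ need not be integrable here. Strategies attaining the extrema in (c) are called \emph{optimal}, and a pair is a saddle point exactly when both its members are optimal. By the lemma, the sets of optimal strategies are non-empty, convex and compact, and they have closed graphs as functions of $s$. Stopping at once makes the promise $g(x,\cdot)$, so that
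\begin{equation}\label{eq:Vg}
V(x,\mu)\ge\pair\mu{g(x,\cdot)}.
\end{equation}

\section{A perfect Bayesian equilibrium}\label{sec:pbe}

\subsection{The belief process and continuation strategies}
Given $x$ and $\nu$, let
\[
\mu_t(\ud\theta)=L_t(\theta)\,\nu_t(\ud\theta),\qquad S_t=(X_t,\mu_t).
\]
By Bayes' rule, $\mu_t/|\mu_t|$ is the law of $\theta$ given the public history and the event $\{\tau\ge t\}$. It is convenient not to normalise, and we call $\mu_t$ the belief. It is the belief held just before the decisions at time $t$. The process $S$ is left-continuous, and it is continuous wherever $\nu$ is.

We fix versions of all strategies that are jointly Borel in the strategy and in $\omega$. For a stopping time $\eta$, the path $\vartheta_\eta\omega$ is a Brownian motion independent of $\cF_\eta$, and $\cF_{\eta+t}$ is generated by $\cF_\eta$ and this path up to time $t$. Using this at rational $t$, we obtain a.s.\ unique $\cF_\eta$-measurable random strategies $\nu^\eta\in\cN(\mu_\eta)$ and $y^\eta\in\cY$ such that
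\[
\nu^\eta_t\circ\vartheta_\eta=L_\eta\,\nu_{\eta+t},\qquad y^\eta_t\circ\vartheta_\eta=y_{\eta+t}/y_\eta.
\]
Here the shift acts only on the path along which the strategy is evaluated. We call $\nu^\eta$ and $y^\eta$ the \emph{continuations} at $\eta$. They are strategies in the subgame $\cG(S_\eta)$. Statements about time $\eta$ are meant a.s.\ on $\{\eta<\infty\}$, and those about $y^\eta$ on $\{\eta<\infty,\,y_\eta>0\}$. Integrands are zero outside these events.

Conversely, the same formulae allow us to keep a strategy on $[0,\eta]$ and replace its continuation by any $\cF_\eta$-measurable one with the correct initial value. Moreover, for a stopping time $\eta'\ge\eta$, the difference $\eta'-\eta$ is, conditionally on $\cF_\eta$, a stopping time of the shifted path. A result proved for all initial states and all stopping times can therefore be applied inside a subgame. These facts are standard; see \cite{CTT} for a detailed treatment of such conditioning.

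\subsection{Markovian strategies and plans}

\begin{definition}\label{def:markov}
A \emph{belief-state-Markovian strategy} of Player 1 is a Borel map $s=(x,\mu)\mapsto\nu(s)\in\cN(\mu)$ such that $\nu(x,c\mu)=c\,\nu(x,\mu)$ for $c>0$ and
\[
\nu(s)^\eta=\nu(S_\eta)\quad\text{for every $s\in E\times\cM$ and every stopping time $\eta$,}
\]
where $S$ is generated by $\nu(s)$.
\end{definition}

This is a pathwise counterpart of the Markov property in \cite{DHP}, written for the belief before the decision at time $\eta$. It makes $S$ a strong Markov process. By homogeneity, the stopping probabilities depend only on the state and the normalised belief.

For Player 2 we must also say what he does after failing to stop when he should have. We use time-consistent families of strategies, as in Riedel and Steg \cite{RS}.

\begin{definition}\label{def:plan}
A \emph{plan} assigns to each stopping time $\eta$ an $\cF_\eta$-measurable random strategy $Y(\eta)\in\cY$, with the following property. If $\eta\le\eta'$, and $y$ is the strategy that does not stop before $\eta$ and continues with $Y(\eta)$, then $y^{\eta'}=Y(\eta')$ on $\{y_{\eta'}>0\}$.
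\end{definition}

\subsection{Optimality and an outline of the main theorem}

\begin{definition}\label{def:pbe}
A \emph{PBE} consists of a belief-state-Markovian strategy $\nu(\cdot)$ and, for every initial point $s$, a plan $Y$, such that for every stopping time $\eta$ the pair $(\nu(S_\eta),Y(\eta))$ is a.s.\ a saddle point of $\cG(S_\eta)$.
\end{definition}

Optimality is required from every point of $E\times\cM$ and at every stopping time, including those reached only after Player 2 has deviated. In particular, $\mu_\eta$-almost every type plays a best reply at $\eta$. If $\mu_\eta=0$, then every type should already have stopped. The saddle point condition is void in that case, but Definition \ref{def:plan} still binds Player 2 to his earlier strategy. Unlike \cite{DHP}, we do not require $Y(\eta)$ to be a function of $S_\eta$, since Section \ref{sec:counter} shows that no equilibrium need then exist.

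\medskip
\noindent{\bf Outline of the main theorem (Theorem \ref{thm:main}).} A PBE exists and has the following form.
\begin{itemize}
\item Player 1 stops only when $S_t$ lies in a closed set $A$. Outside $A$ the belief is moved by observation alone.
\item Player 2 plays $Y(\eta)=\hat y(X_\eta,U_\eta)$, where $U_\eta$ is his current promise and $\hat y$ is a single Borel map.
\item The promise is a subgradient of $V(X_\eta,\cdot)$ at the current belief.
\end{itemize}

\section{Selection of optimal strategies}\label{sec:sel}

\subsection{Dynamic programming}
Fix $s=(x,\mu)$ and a stopping time $\eta$. Let $I_\eta(\nu,y)$ be the expected payoff restricted to $\{\tau\wedge\sigma<\eta\}$. It depends only on the strategies on $[0,\eta]$. Write $U^y_\eta=u^{y^\eta}(X_\eta,\cdot)$ for the promise at time $\eta$. Assumption \ref{ass}(i) and conditioning on $\cF_\eta$ give
\begin{equation}\label{eq:dec}
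J(x;\nu,y)=I_\eta(\nu,y)+\E\big[y_\eta J(X_\eta;\nu^\eta,y^\eta)\big].
\end{equation}
It follows that
\begin{align}
\oJ(x;\nu)&=\sup_{y\in\cY}\Big\{I_\eta(\nu,y)+\E\big[y_\eta\,\oJ(X_\eta;\nu^\eta)\big]\Big\},\label{eq:dp1}\\
\uJ(s;y)&=\inf_{\nu\in\cN(\mu)}\Big\{I_\eta(\nu,y)+\E\big[y_\eta\pair{\mu_\eta}{U^y_\eta}\big]\Big\}.\label{eq:dp2}
\end{align}
In each line, one inequality is immediate from \eqref{eq:dec}. For the other, replace the optimising player's continuation by an $\eps$-best reply in the subgame. Since $J$ is Borel and $\cF_\eta$ is complete, the measurable selection theorem provides such a reply.

For a stopping time $\tau$, let $J^+(\theta;\tau,y)$ be the payoff $J^+$ when the prior is $\delta_\theta$ and Player 1 uses $\tau$. Put
\[
R^y_\eta(\theta)=\E\big[G_\sigma(\theta)\ind_{\{\sigma<\eta\}}+y_\eta L_\eta(\theta)U^y_\eta(\theta)\big].
\]
By \eqref{eq:dp2} we have $u^y(x,\theta)\le R^y_\tau(\theta)$, while $J^+(\theta;\tau,y)=\E[G_\sigma(\theta)\ind_{\{\sigma<\tau\}}+y_\tau F_\tau(\theta)]$. Therefore
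\begin{equation}\label{eq:loss}
J^+(\theta;\tau,y)-u^y(x,\theta)\ge\E\Big[y_\tau L_\tau(\theta)\big(f(X_\tau,\theta)-U^y_\tau(\theta)\big)\Big],
\end{equation}
and the integrand is non-negative. The next lemma is the counterpart in our setting of necessary conditions from \cite{DPS}.

\begin{lemma}\label{lem:saddle}
Let $(\nu,y)$ be a saddle point of $\cG(s)$.
\begin{itemize}
\item[(a)] For every stopping time $\eta$, both $\nu^\eta$ and $y^\eta$ are optimal in $\cG(S_\eta)$ on $\{y_\eta>0\}$.
\item[(b)] For $\mu\otimes\ud r$-almost every $(\theta,r)$, the time $\tau=\tau(\theta,r)$ satisfies $U^y_\tau(\theta)=f(X_\tau,\theta)$ on $\{y_\tau>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $J(x;\nu,y)=\oJ(x;\nu)=\uJ(s;y)$. Comparing \eqref{eq:dec} with \eqref{eq:dp1} and \eqref{eq:dp2}, we find that
\[
\oJ(X_\eta;\nu^\eta)=J(X_\eta;\nu^\eta,y^\eta)=\uJ(S_\eta;y^\eta)\quad\text{on $\{y_\eta>0\}$},
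\]
which proves (a). By Lemma \ref{lem:value}(a), $J^+(x;\nu,y)\le\oJ(x;\nu)=\pair\mu{u^y(x,\cdot)}$. Hence the left-hand side of \eqref{eq:loss} has a non-positive integral over $(\theta,r)$, and (b) follows.
\end{proof}

\subsection{Breaking ties}
Consider the criteria
\[
Q_1(x;\nu)=\sum_{k\ge1}2^{-k}\,\E\int_0^\infty\e^{-t}\pair{\mu_t}{\phi_k}^{1/2}\ud t,\qquad Q_2(y)=\E\int_0^\infty\e^{-t}y_t^{1/2}\,\ud t.
\]
They are strictly concave on $\cN(\mu)$ and $\cY$, because $L>0$ and the $\phi_k$ separate measures. Since $\E|\mu_t|\le|\mu|$, the square roots are uniformly integrable. So $Q_1$ is jointly continuous, and $Q_2$ is continuous, for the norm topology. By concavity, both are upper semicontinuous in the strategy for the weak topology. Up to terms that depend only on the strategies on $[0,\eta]$, they equal
\begin{equation}\label{eq:Q}
\E\big[\e^{-\eta}Q_1(X_\eta;\nu^\eta)\big]\qquad\text{and}\qquad\E\big[\e^{-\eta}y_\eta^{1/2}Q_2(y^\eta)\big].
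\end{equation}

Let $\cU$ be the set of upper semicontinuous functions $u:\Theta\to[-C,C]$. It is a compact metric space under the Hausdorff distance between hypographs, and it is a cube when $\Theta$ is finite. By Lemma \ref{lem:value}(b), the map $(x,y)\mapsto u^y(x,\cdot)\in\cU$ is Borel, and the convex sets
\[
\cY(x,u)=\{y\in\cY:u^y(x,\cdot)\ge u\},\qquad (x,u)\in E\times\cU,
\]
have a closed graph. We define three selections:
\begin{itemize}
\item $\hat\nu(s)$ maximises $Q_1(x;\cdot)$ over Player 1's optimal strategies in $\cG(s)$;
\item $y^\circ(s)$ maximises $Q_2$ over Player 2's optimal strategies in $\cG(s)$;
\item $\hat y(x,u)$ maximises $Q_2$ over $\cY(x,u)$, whenever this set is non-empty.
\end{itemize}
Each maximiser exists and is unique. The three maps are Borel by a theorem of Brown and Purves \cite{BP}: if a Borel subset of a product of Polish spaces has compact sections, then a Borel function that is upper semicontinuous on each section has a Borel selection of maximisers. By uniqueness, $\hat\nu(x,c\mu)=c\,\hat\nu(x,\mu)$ and $y^\circ(x,c\mu)=y^\circ(x,\mu)$ for $c>0$.

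\begin{lemma}\label{lem:sel}
Let $\nu=\hat\nu(s)$ and $y=y^\circ(s)$. For every stopping time $\eta$,
\[
\nu^\eta=\hat\nu(S_\eta)\quad\text{and}\quad y^\eta=\hat y(X_\eta,U^y_\eta)\qquad\text{on $\{y_\eta>0\}$.}
\]
\end{lemma}

\begin{proof}
On $\{y_\eta>0\}$ the continuation $\nu^\eta$ is optimal, by Lemma \ref{lem:saddle}(a). Replace it on this event by $\hat\nu(S_\eta)$. The new strategy is optimal by \eqref{eq:dp1}. By \eqref{eq:Q} it has a strictly larger $Q_1$ unless the two continuations agree a.s., and so they do agree.

Next, $y^\eta$ belongs to $\cY(X_\eta,U^y_\eta)$. Replacing it by $\hat y(X_\eta,U^y_\eta)$ does not lower the promise at $\eta$, so the new strategy is optimal by \eqref{eq:dp2}. We conclude from \eqref{eq:Q} as before.
\end{proof}

The lemma says nothing about $\hat\nu(s)$ once $y^\circ(s)$ has reached zero, and this may happen immediately. The next section deals with that difficulty.

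\section{The action set}\label{sec:A}

Let $A$ be the set of points $s=(x,\mu)$ for which there are a strategy $y$, optimal in $\cG(s)$, and a type $\theta\in\Theta$ such that
\begin{equation}\label{eq:A}
u^y(x,\theta)\ge f(x,\theta)-\tfrac12\gamma(x).
\end{equation}
This set is invariant under multiplication of $\mu$ by positive constants.

\begin{lemma}\label{lem:A}
The set $A$ is closed. For every compact $K\subset E$,
\[
\inf\big\{Q_2(y^\circ(s)):s=(x,\mu)\in A,\ x\in K\big\}>0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:value}(b), the triples $(x,\theta,y)$ satisfying \eqref{eq:A} form a closed set. Since $\Theta$ and $\cY$ are compact and the optimal strategies have a closed graph, $A$ is closed.

The triples with $x\in K$ form a compact set. The continuous functional $\ell(y)=\E\int_0^\infty\e^{-t}y_t\,\ud t$ vanishes only at the strategy that stops at once. For that strategy $u^y=g\le f-\gamma$, so \eqref{eq:A} fails. Hence $\ell\ge\kappa$ on the compact set, for some $\kappa>0$. If $s\in A$, $x\in K$ and $y$ is as in \eqref{eq:A}, then $Q_2(y^\circ(s))\ge Q_2(y)\ge\ell(y)\ge\kappa$.
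\end{proof}

We say that $\nu$ is \emph{optimal up to} $\eta$ if it agrees on $[0,\eta]$ with an optimal strategy. By \eqref{eq:dp1}, it then becomes optimal when its continuation at $\eta$ is replaced by any optimal continuation.

\begin{lemma}\label{lem:glue}\
\begin{itemize}
\item[(a)] Let $\eta\le\eta'$. If $\nu$ is optimal up to $\eta$, and $\nu^\eta$ is a.s.\ optimal up to $\eta'-\eta$ in $\cG(S_\eta)$, then $\nu$ is optimal up to $\eta'$.
\item[(b)] If $\eta_k\uparrow\eta$ and $\nu$ is optimal up to every $\eta_k$, then it is optimal up to $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), replace the continuation of $\nu$ at $\eta'$ by $\hat\nu(S_{\eta'})$. The resulting strategy agrees with $\nu$ on $[0,\eta]$ and has an optimal continuation at $\eta$, so it is optimal.

For (b), the optimal strategies that agree with $\nu$ on $[0,\eta_k]$ form a non-empty, convex and norm closed set, which is therefore compact. These sets decrease in $k$, so they have a common element. By left-continuity it agrees with $\nu$ on $[0,\eta]$.
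\end{proof}

For the rest of this section we take $s=(x,\mu)\notin A$. We let $S_t=(X_t,L_t\mu)$ be the process generated by the strategy $\nu\equiv\mu$, which never stops, and we put
\[
T_A=T_A(s)=\inf\{t\ge0:S_t\in A\}.
\]
Since $A$ is closed, $T_A>0$, and $S_{T_A}\in A$ when $T_A$ is finite.

\begin{proposition}\label{prop:wait}
The strategy $\nu\equiv\mu$ is optimal up to $T_A$.
\end{proposition}

\begin{proof}
Fix a metric on $E\times\cM$ and let $d_A=1\wedge\operatorname{dist}(\cdot,A)$. Let $b=b(s)$ be the first time $t$ at which one of the following holds:
\begin{itemize}
\item $t=1$;
\item $d_A(S_t)\le d_A(s)/2$;
\item $F_{t'}(\theta)\le F_t(\theta)-\frac12L_t(\theta)\gamma(X_t)$ for some $\theta\in\Theta$ and some $t'\le t$.
\end{itemize}
By continuity and the compactness of $\Theta$, we have $0<b<T_A$ and
\begin{equation}\label{eq:osc}
F_{t'}(\theta)\ge L_t(\theta)\big(f(X_t,\theta)-\tfrac12\gamma(X_t)\big),\qquad t'\le t\le b,\ \theta\in\Theta.
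\end{equation}

Take a stopping time $\eta\le b$, and let $y$ wait until $\eta$ and continue with $y^\circ(S_\eta)$. As $S_\eta\notin A$, \eqref{eq:osc} gives $F_{t'}(\theta)\ge L_\eta(\theta)U^y_\eta(\theta)$ for all $t'\le\eta$ and all $\theta$. So no type gains by stopping before $\eta$, and \eqref{eq:dp2} yields
\[
V(s)\ge\uJ(s;y)\ge\E\big[\pair{L_\eta\mu}{U^y_\eta}\big]=\E\big[V(S_\eta)\big].
\]
Now let $\nu'$ wait until $b$ and continue with $\hat\nu(S_b)$. By \eqref{eq:dp1}, \eqref{eq:Vg} and the last inequality,
\[
\oJ(x;\nu')=\sup_\sigma\E\big[\pair\mu{G_\sigma}\ind_{\{\sigma<b\}}+V(S_b)\ind_{\{\sigma\ge b\}}\big]\le\sup_\sigma\E\big[V(S_{\sigma\wedge b})\big]\le V(s).
\]
Thus waiting is optimal up to $b$.

Define $b_0=0$ and $b_{k+1}=b_k+b(S_{b_k})\circ\vartheta_{b_k}$. By Lemma \ref{lem:glue}, waiting is optimal up to $b_\infty=\lim_kb_k\le T_A$. Suppose that $b_\infty<T_A$ on some path. Then $b_\infty$ is finite, and $d_A(S_t)$ and $\min_\theta L_t(\theta)\gamma(X_t)$ are continuous and positive at $t=b_\infty$. Also $F$ is continuous there, uniformly in $\theta$. For large $k$, none of the three conditions defining $b_{k+1}$ can then hold in $[b_k,b_\infty]$, which is a contradiction. Hence $b_\infty=T_A$.
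\end{proof}

The next result says that the selection $y^\circ$ needs no memory before $T_A$. It will let Player 2 restart consistently, even at the end of a whole interval of times at which he should have stopped.

\begin{proposition}\label{prop:free}
Let $y=y^\circ(s)$. For every stopping time $\eta\le T_A$ we have $y^\eta=y^\circ(S_\eta)$ on $\{y_\eta>0\}$.
\end{proposition}

\begin{proof}
The times $\inf\{t:\gamma(X_t)\le c\}$ increase to infinity as $c\downarrow0$. We may therefore assume that $\gamma(X_t)\ge c$ on $[0,\eta)$, for a constant $c\in(0,1]$. Let $y'$ be obtained from $y$ by replacing its continuation at $\eta$ with $y^\circ(S_\eta)$, and set
\[
\tilde y=(1-\eps)y+\eps y',\qquad\eps=c/(8C).
\]
The three strategies agree on $[0,\eta]$. We show that $\tilde y$ is optimal.

By Proposition \ref{prop:wait} there is an optimal $\nu$ that waits until $T_A$, and $(\nu,y)$ is a saddle point. Let $\tau$ be a stopping time. On $\{\tau<\eta,\,y_\tau>0\}$, Lemma \ref{lem:saddle}(a) shows that $y^\tau$ is optimal at $S_\tau\notin A$. On the same event $\tilde y^\tau=(1-\eps)y^\tau+\eps(y')^\tau$, and consequently
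\begin{equation}\label{eq:margin}
U^{\tilde y}_\tau(\theta)\le U^y_\tau(\theta)+2C\eps\le f(X_\tau,\theta)-c/4,\qquad\theta\in\Theta.
\end{equation}
Fix $\theta$ and choose stopping times $\tau_n$ with $J^+(\theta;\tau_n,\tilde y)\to u^{\tilde y}(x,\theta)$. By \eqref{eq:loss} and \eqref{eq:margin},
\[
a_n\coloneqq\E\big[y_{\tau_n}L_{\tau_n}(\theta)\ind_{\{\tau_n<\eta\}}\big]\longrightarrow0.
\]
Replacing $\tau_n$ by $\tau_n\vee\eta$ affects the outcome only on $\{\tau_n<\eta,\,\tau_n\le\sigma\}$. Since $L(\theta)$ is a supermartingale, it changes the expected payoff by at most $2Ca_n$. By \eqref{eq:dec}, $J^+(\theta;\tau_n\vee\eta,\tilde y)\ge R^{\tilde y}_\eta(\theta)$. Hence $u^{\tilde y}(x,\theta)\ge R^{\tilde y}_\eta(\theta)$.

The continuation $\tilde y^\eta$ is a mixture of two optimal strategies in $\cG(S_\eta)$, so it is optimal. Integrating over $\theta$, and then using \eqref{eq:dec} and Lemma \ref{lem:saddle}(a), we obtain
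\[
\uJ(s;\tilde y)\ge\E\big[\pair\mu{G_\sigma}\ind_{\{\sigma<\eta\}}+y_\eta V(S_\eta)\big]=J(x;\nu,y)=V(s).
\]
Thus $\tilde y$ is optimal. If $y'\ne y$, then $Q_2(y')>Q_2(y)$ by \eqref{eq:Q}, because $y^\eta$ is optimal in $\cG(S_\eta)$. Concavity then gives $Q_2(\tilde y)>Q_2(y)$, contrary to the definition of $y^\circ(s)$.
\end{proof}

\section{An equilibrium for the game}\label{sec:eq}

\subsection{A candidate PBE}
To each $s=(x,\mu)$ we attach a strategy $\nu^\sharp(s)$ and a duration $\rho(s)$:
\[
\begin{array}{lll}
\nu^\sharp(s)=\hat\nu(s),&\rho(s)=\inf\{t\ge0:y^\circ_t(s)=0\},&\text{if $s\in A$},\\[3pt]
\nu^\sharp(s)\equiv\mu,&\rho(s)=T_A(s),&\text{if $s\notin A$}.
\end{array}
\]
In both cases $\nu^\sharp(s)$ is optimal up to $\rho(s)$. For $s\in A$ we have
\begin{equation}\label{eq:rho}
\E\big[1-\e^{-\rho(s)}\big]\ge Q_2(y^\circ(s))>0,
\end{equation}
so $\rho(s)>0$ a.s.\ by Blumenthal's zero-one law.

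Starting from $S_0=s$ and $\eta_0=0$, we build $\nu^*=\nu^*(s)$ and its process $S$ in stages. In stage $k$, Player 1 uses the continuation $\nu^\sharp(S_{\eta_k})$ until
\[
\eta_{k+1}=\eta_k+\rho(S_{\eta_k})\circ\vartheta_{\eta_k}.
\]
This fixes her decisions on $[\eta_k,\eta_{k+1})$, and hence $\nu^*$ on $(\eta_k,\eta_{k+1}]$. We call the stage \emph{active} if $S_{\eta_k}\in A$ and \emph{passive} otherwise. A passive stage that ends in finite time is followed by an active one.

\begin{lemma}\label{lem:opt}
Almost surely $\eta_k\uparrow\infty$, and $\nu^*(s)$ is optimal in $\cG(s)$. Moreover, a.s.\ the measure $-\ud|\nu^*_t|$ on $[0,\infty)$ is carried by $\{t:S_t\in A\}$.
\end{lemma}

\begin{proof}
Let $\Delta_k=1-\e^{-(\eta_{k+1}-\eta_k)}$, with $\Delta_k=1$ if $\eta_k=\infty$. On the event $\{\sup_k\eta_k<\infty\}$ we have $\sum_k\Delta_k<\infty$. On the same event infinitely many stages are active and the points $X_{\eta_k}$ lie in a compact set. By \eqref{eq:rho} and Lemma \ref{lem:A}, it follows that $\sum_k\E[\Delta_k|\cF_{\eta_k}]=\infty$ there. L\'evy's conditional Borel--Cantelli lemma shows that the event is null. Optimality now follows from Lemma \ref{lem:glue}.

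Nobody of Player 1's types stops in a passive stage. In an active stage, apply Lemma \ref{lem:saddle} to the saddle point $(\hat\nu(S_{\eta_k}),y^\circ(S_{\eta_k}))$. Its second member is positive before the end of the stage. So, for almost every $(\theta,r)$, if $\tau(\theta,r)$ falls before the end of the stage, then the continuation of $y^\circ(S_{\eta_k})$ at that time is optimal and promises $f$ to type $\theta$. Hence $S$ is in $A$ at that time, and Fubini's theorem gives the last claim.
\end{proof}

We now define the plan. For an active stage $k$, let $y^{(k)}$ be the strategy that does not stop before $\eta_k$ and continues with $y^\circ(S_{\eta_k})$. It is positive before $\eta_{k+1}$ and zero after $\eta_{k+1}$. We say that $k$ is \emph{alive} at $\eta$ if stage $k$ is active, $\eta_k\le\eta$ and $y^{(k)}_\eta>0$. Set
\begin{equation}\label{eq:plan}
Y^*(\eta)=
\begin{cases}
(y^{(k)})^\eta,&\text{if $k$ is the smallest index alive at $\eta$},\\
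y^\circ(S_\eta),&\text{if no index is alive at $\eta$}.
\end{cases}
\end{equation}

\subsection{Verification of the PBE}
The stages depend on the initial point, so the Markov property is not evident from the construction. We obtain it from a local description of $\nu^*$ in which the stages do not appear.

\begin{lemma}\label{lem:markov}
The map $s\mapsto\nu^*(s)$ is a belief-state-Markovian strategy.
\end{lemma}

\begin{proof}
The construction is jointly measurable in $(s,\omega)$ and commutes with multiplication of $\mu$ by positive constants. So the map is Borel and homogeneous.

Say that a strategy $\nu$ has property (L) at a stopping time $\eta$ if, a.s.\ on $\{\eta<\infty\}$,
\[
L_\eta\,\nu_{\eta+t}=\nu^\sharp_t(S_\eta)\circ\vartheta_\eta\quad\text{for all sufficiently small $t>0$,}
\]
where the range of $t$ may depend on $\omega$. We claim that $\nu^*(s)$ has property (L) at every $\eta$.

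Suppose first that $S_\eta\notin A$. By Lemma \ref{lem:opt}, $\nu^*$ does not jump at $\eta$. Then $S$ is continuous at $\eta$ and stays for a while in the open complement of $A$. By the same lemma, $\nu^*$ is constant during that time, as required.

Suppose next that $S_\eta\in A$. Then $\eta_k\le\eta<\eta_{k+1}$ for an active stage $k$, and $y^{(k)}_\eta>0$. Lemma \ref{lem:sel}, applied in $\cG(S_{\eta_k})$, shows that the continuation of $\hat\nu(S_{\eta_k})$ at $\eta-\eta_k$ is $\hat\nu(S_\eta)$. Since $\nu^*$ follows this continuation until $\eta_{k+1}>\eta$, the claim is proved.

Now fix $\eta$, and let $\nu'$ be obtained from $\nu^*(s)$ by replacing its continuation at $\eta$ with $\nu^*(S_\eta)$. By the claim, applied in $\cG(S_\eta)$, the strategy $\nu'$ has property (L) at every stopping time not smaller than $\eta$. Let
\[
\eta'=\inf\{t\ge0:\nu'_t\ne\nu^*_t(s)\}\ge\eta.
\]
On $\{\eta'<\infty\}$, left-continuity shows that the two strategies generate the same point $S_{\eta'}$. By property (L) they then agree on a right neighbourhood of $\eta'$, which contradicts the definition of $\eta'$. Hence $\eta'=\infty$ a.s., that is, $\nu^*(s)^\eta=\nu^*(S_\eta)$.
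\end{proof}

\begin{lemma}\label{lem:plan}
The family $Y^*$ in \eqref{eq:plan} is a plan, and $Y^*(\eta)$ is optimal in $\cG(S_\eta)$ for every $\eta$.
\end{lemma}

\begin{proof}
If $k$ is alive at $\eta$, then $\eta\le\eta_{k+1}$, so $S_\eta$ is the point reached from $S_{\eta_k}$ under $\hat\nu(S_{\eta_k})$. Lemma \ref{lem:saddle}(a) then shows that $(y^{(k)})^\eta$ is optimal in $\cG(S_\eta)$. If no index is alive, optimality holds by definition.

For consistency, let $\eta\le\eta'$ and let $y$ be as in Definition \ref{def:plan}. We work on $\{y_{\eta'}>0\}$.

Suppose first that $k$ is the smallest index alive at $\eta$. Then $y^{(k)}_{\eta'}>0$, so $k$ is alive at $\eta'$. No smaller index is, because strategies are non-increasing. Hence $y^{\eta'}=(y^{(k)})^{\eta'}=Y^*(\eta')$.

Suppose next that no index is alive at $\eta$. Then $\eta$ lies in a passive stage $k$, and $\eta_{k+1}=\eta+T_A(S_\eta)\circ\vartheta_\eta$. Put $\eta''=\eta'\wedge\eta_{k+1}$. Proposition \ref{prop:free}, applied in $\cG(S_\eta)$, gives $y^{\eta''}=y^\circ(S_{\eta''})$. This equals $Y^*(\eta'')$, because no index is alive on $[\eta,\eta_{k+1})$ and only $k+1$ is alive at $\eta_{k+1}$. If $\eta'>\eta_{k+1}$, we finish by applying the first case from time $\eta_{k+1}$.
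\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the pair $(\nu^*,Y^*)$ is a PBE. That is, $\nu^*$ is belief-state-Markovian, $Y^*$ is a plan, and for every initial point $s\in E\times\cM$ and every stopping time $\eta$ we have, a.s.\ on $\{\eta<\infty\}$,
\[
J\big(X_\eta;\nu^*(S_\eta),y\big)\le V(S_\eta)\le J\big(X_\eta;\nu,Y^*(\eta)\big)\quad\text{for all $y\in\cY$ and $\nu\in\cN(\mu_\eta)$.}
\]
Moreover, writing $U_\eta=u^{Y^*(\eta)}(X_\eta,\cdot)$ for the promise at $\eta$, the following hold.
\begin{itemize}
\item[(a)] Player 1 stops only at times when $S_t$ belongs to the closed set $A$.
\item[(b)] $Y^*(\eta)=\hat y(X_\eta,U_\eta)$, where the Borel map $\hat y$ does not depend on $s$ or $\eta$.
\item[(c)] $\pair{\mu'}{U_\eta}\le V(X_\eta,\mu')$ for all $\mu'\in\cM$, with equality at $\mu'=\mu_\eta$. If $\Theta$ is finite, $\mu_\eta$ has full support and $V(X_\eta,\cdot)$ is differentiable at $\mu_\eta$, then $Y^*(\eta)=\hat y\big(X_\eta,\nabla_\mu V(S_\eta)\big)$ depends only on the state and the belief.
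\item[(d)] Suppose that a type $\theta_0$ has $\mu(\{\theta_0\})>0$ and $\sup_\sigma\E[G^z_\sigma(\theta_0)]<f(z,\theta_0)$ for all $z\in E$. Then this type never stops, so $\mu_t\ne0$ for all $t$ and Bayes' rule determines the belief after every history.
\end{itemize}
\end{theorem}

\begin{proof}
The equilibrium property and (a) follow from Lemmas \ref{lem:opt}--\ref{lem:plan}. Every $Y^*(\eta)$ is a continuation, possibly at time zero, of a strategy of the form $y^\circ(\cdot)$. So (b) follows from Lemma \ref{lem:sel}.

For (c), Lemma \ref{lem:value}(a) gives $\pair{\mu'}{U_\eta}=\uJ((X_\eta,\mu');Y^*(\eta))\le V(X_\eta,\mu')$. Equality holds at $\mu_\eta$ because $Y^*(\eta)$ is optimal there. Thus $U_\eta$ is a subgradient, and it is the gradient at interior points of differentiability.

For (d), type $\theta_0$ has the option of never stopping. Hence $u^y(z,\theta_0)\le\sup_\sigma\E[G^z_\sigma(\theta_0)]<f(z,\theta_0)$ for all $y$ and $z$. By Lemma \ref{lem:saddle}(b) and induction over the stages, $\nu^*_t(\{\theta_0\})$ is constant.
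\end{proof}

\begin{remark}
The condition in (d) holds after adding to any game, with arbitrarily small probability, an isolated type that is committed to never stopping. It suffices to copy $L$ and $g$ from an existing type and to let $f$ be a constant larger than $\sup|g|$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Foresight of the exit point}
Let $D\subset\R^d$ be a bounded domain with $C^2$ boundary, and let $B$ be a Brownian motion run until its exit time $T$ from $D$. Player 1 knows $\theta=B_T$. The payoffs are functions $f_0\ge h_0\ge g_0$ of the position in $\overline D$, and $h_0(B_T)$ is paid if nobody stops before $T$.

\begin{corollary}
Suppose that $f_0$ and $g_0$ are continuous on $\overline D$, that $f_0>g_0$ in $D$, and that $h_0$ is Borel with a continuous restriction to $\partial D$. Then the game has a PBE with the properties stated in Theorem \ref{thm:main}.
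\end{corollary}

\begin{proof}
Let $\varrho(z)=\operatorname{dist}(z,\R^d\setminus D)$ and $\ud X_t=\varrho(X_t)\ud W_t$. This Lipschitz equation generates a flow of homeomorphisms \cite{Ku}. The flow fixes every point outside $D$, so it preserves $E=D$. The bounded martingale $X$ converges, and $\int_0^\infty\varrho(X_t)^2\ud t<\infty$, so its limit lies in $\Theta=\partial D$. Thus $X$ is a Brownian motion run with a clock that maps $[0,\infty)$ onto $[0,T)$. This change of clock is a bijection between the stopping times of the two games.

Let $\Pi(z,\theta)$ be the Poisson kernel of $D$. The likelihood of type $\theta$ is $L_t(\theta)=\Pi(X_t,\theta)/\Pi(x,\theta)$, and the initial belief is harmonic measure. Subtracting $h_0(\theta)$ from all the payoffs changes each subgame by a constant. We therefore take $f(z,\theta)=f_0(z)-h_0(\theta)$, and similarly for $g$ and $h$.

Conditions (i) and (iii) of Assumption \ref{ass} are clear. The gradient estimate for positive harmonic functions gives $\varrho\,|\nabla_z\log\Pi|\le d$. Hence $L(\theta)$ is a stochastic exponential with bounded integrand, and (ii) holds.

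For (iv), fix $\eps>0$. Since $g_0\le h_0\le f_0$ on $\partial D$, we have $f^-+g^+\le\eps$ when $|z-\theta|$ is small enough. The standard bound $\Pi(z,\theta)\le c\,\varrho(z)|z-\theta|^{-d}$ then gives
\[
\Pi\,(f^-+g^+)\le\eps\,\Pi+c_\eps\,\varrho\quad\text{on $D\times\partial D$.}
\]
Let $\psi(z)$ be the mean exit time from $D$ of a Brownian motion started at $z$. It is superharmonic, continuous on $\overline D$ and zero on $\partial D$, and $\varrho^2\le d\,\psi$. For $\tau\ge n$ it follows that
\[
\E\big[F_\tau(\theta)^-+G_\tau(\theta)^+\big]\le\eps+\frac{c_\eps}{\Pi(x,\theta)}\big(d\,\E[\psi(X^x_n)]\big)^{1/2}.
\]
The continuous functions $x\mapsto\E[\psi(X_n^x)]$ decrease to zero, and by Dini's theorem they do so uniformly on compact sets.
\end{proof}

For $D=(0,1)$ this is the game of \cite{DHP}. Under the assumptions made there, the type $\theta_0=0$ satisfies the condition in Theorem \ref{thm:main}(d).

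\subsection{Foresight of the terminal value}
Suppose that the observed process is a Brownian bridge whose endpoint $\theta$ lies in a compact set $\Theta\subset\R^d$ and is known to Player 1. The state $(a,z)$ consists of the remaining time $a>0$ and the position $z$. Let $f_0\ge h_0\ge g_0$ be bounded and continuous on $[0,\infty)\times\R^d$, with $f_0>g_0$ for $a>0$.

We change the clock so that $\ud a_t=-a_t\,\ud t$ and $\ud z_t=\sqrt{a_t}\,\ud W_t$, and we subtract $h_0(0,\theta)$ from the payoffs. Then $L_t(\theta)=p(a_t,z_t-\theta)/p(a_0,z_0-\theta)$, where $p$ is the heat kernel. This martingale is bounded on bounded time intervals, uniformly over compact sets of initial states and types, which gives (ii). Under type $\theta$ the state converges to $(0,\theta)$, in probability uniformly over such compact sets and over times $t\ge n$, which gives (iv). So Theorem \ref{thm:main} applies.

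\subsection{Hidden drift and hidden payoffs}
Let $\ud X_t=b(X_t)\ud t+a(X_t)\ud W_t$ in $\R^m$, with Lipschitz coefficients. Let $\Theta$ be a compact subset of a Euclidean space, let $\beta(z,\theta)$ be bounded and Lipschitz, and for a discount rate $\lambda>0$ put
\[
L_t(\theta)=\exp\Big(-\lambda t+\int_0^t\beta(X_v,\theta)\cdot\ud W_v-\frac12\int_0^t|\beta(X_v,\theta)|^2\ud v\Big).
\]
Under type $\theta$ the drift is $b+a\beta(\cdot,\theta)$. Conditions (i) and (ii) are standard \cite{Ku}, and $\eps_n\le2C\e^{-\lambda n}$. Theorem \ref{thm:main} therefore applies to all payoffs satisfying (iii). This includes discounted games with the information structures of \cite{G} and \cite{DEG}.

\subsection{The promise cannot be replaced by the belief}\label{sec:counter}
The mechanism in this example is familiar from bargaining under one-sided information; see Fudenberg, Levine and Tirole \cite{FLT}. Take $E=(0,\infty)$, $X_t=x+t$, $L\equiv1$ and $\Theta=\{0,1\}$. With $w(z)=|z-1|\wedge1$, let
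\[
f(z,0)=2,\quad g(z,0)=1-w(z),\qquad f(z,1)=(z-1)\wedge0,\quad g(z,1)=-1-w(z),
\]
and let $h$ be any Borel function between $g$ and $f$. Assumption \ref{ass} holds.

\begin{proposition}
This game has no PBE in which $Y(\eta)$ is a fixed function of $S_\eta$.
\end{proposition}

\begin{proof}
Start from $x\in(0,\frac12)$ and $\mu=\delta_0+2\delta_1$. Let $\nu'$ stop one unit of type 1 at time zero and never stop again. Against $\nu'$, Player 2 obtains $x-1$ by never stopping, and at most $x-1-2w(z)$ by stopping at position $z$.

Suppose that Player 2 stops only at position $1$, and does so with probability $q$. Then he guarantees at most $q+2\min(x-1,-q)$, with equality if his strategy is deterministic. This expression equals $x-1$ for $q=1-x$ and is smaller for all other $q$. Hence the value is $x-1$ and $\nu'$ is optimal. Every optimal $y$ is a best reply to $\nu'$, so it stops only at position $1$, and then necessarily with probability $1-x$.

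Every optimal $\nu$ is a best reply to the deterministic strategy with $q=1-x$. So type 0 never stops, and type 1 does not stop at positions in $(x,1)$. Let $m$ be the mass of type 1 left after time zero. Player 2 obtains $(2-m)(x-1)$ by never stopping, and at least $(2-m)(x-1)+1-m$ by stopping at position $1$. Both amounts must be at most $x-1$, which forces $m=1$.

In any PBE, therefore, $S_\eta=(\frac12,\delta_0+\delta_1)$ at $\eta=\frac12-x$, whatever the value of $x$. By Definition \ref{def:plan}, the expected probability that $Y(\eta)$ stops is $1-x$. So $Y(\eta)$ is not a function of $S_\eta$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:value}}\label{app}

A convergent sequence together with its limit is compact, so we may restrict $x$ to a compact set $K$. We write $\eps_n=\eps_n(K)$ and include the integration against $\mu$ in $\E$.

\emph{Step 1: ties.} Delay $\sigma$ by $\delta>0$. As $\delta\downarrow0$, we have $L_{\sigma+\delta}\to L_\sigma$ a.s., and $\E[L_{\sigma+\delta}]\le\E[L_\sigma]$. The convergence therefore holds in $L^1$, by the lemmas of Fatou and Scheff\'e. Hence the payoff $J^-$ of the delayed strategy tends to $J^+(x;\nu,y)$, and $\sup_yJ^-=\sup_yJ^+$. Delaying $\tau$ instead gives $\inf_\nu J^+=\inf_\nu J^-$. This proves the first claim in (a).

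\emph{Step 2: truncated games.} Let $\chi_t=1\wedge(n+1-t)^+$. A subscript $n$ refers to the game with payoff processes $\chi F$, $\chi G$, $\chi H$, to which Step 1 also applies. By joint continuity and Assumption \ref{ass}(ii), the payoff $J_n^\pm$ of a single type is continuous in $(x,\theta)$, uniformly over both strategies. So the functions $u_n^y$, $y\in\cY$, are equicontinuous on $K\times\Theta$. Using one nearly optimal reply on each cell of a fine finite partition of $\Theta$, we also obtain $\uJ_n(s;y)=\pair\mu{u^y_n(x,\cdot)}$.

Let $\nu^k\to\nu$ in norm. Along a subsequence, the measures $-\ud\nu^k$ on $[0,\infty]\times\Theta$, with the remaining mass placed at infinity, converge weakly to $-\ud\nu$ for a.e.\ $\omega$. For each $v\in[0,\infty]$, the function
\[
(t,\theta)\mapsto\chi_tF_t(\theta)\ind_{\{t<v\}}+\chi_vG_v(\theta)\ind_{\{v\le t\}}
\]
is bounded and lower semicontinuous, because $G\le F$. The payoffs conditional on $W$ are bounded in $L^2$, by Jensen's inequality and Assumption \ref{ass}(ii). The portmanteau theorem and Fatou's lemma now show that $J_n^-$ is lower semicontinuous in $\nu$ for the norm topology. Being affine, it is also lower semicontinuous for the weak topology. In the same way, $J_n^+$ is upper semicontinuous in $y$. Together with the equicontinuity, this shows that $\oJ_n$ is jointly lower semicontinuous and that $\uJ_n$ is jointly upper semicontinuous.

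Kneser's minimax theorem \cite{Kn} states that $\min\sup=\sup\min$ for a function on a product of convex sets which is affine in each variable, provided that the minimising variable ranges over a compact set on which the function is lower semicontinuous. Applying it to $J^-_n$ shows that the truncated game has the value $V_n(s)=\sup_y\pair\mu{u_n^y(x,\cdot)}$. By equicontinuity, $V_n$ is continuous.

\emph{Step 3: removing the truncation.} Given $y$, let $y'$ stop at $\sigma$ with probability $\chi_\sigma$ and otherwise never stop. Define $\nu'$ from $\nu$ in the same way. Since $1-\chi$ is non-decreasing and vanishes on $[0,n]$,
\begin{align*}
J^-(x;\nu,y')-J^-_n(x;\nu,y)&=\E\big[(1-\chi_{\tau\wedge\sigma})F_\tau\big]\ge-\eps_n|\mu|,\\
J^+(x;\nu',y)-J^+_n(x;\nu,y)&=\E\big[(1-\chi_{\tau\wedge\sigma})G_\sigma\big]\le\eps_n|\mu|.
\end{align*}
Each player can thus guarantee $V_n$ up to $\eps_n|\mu|$ in the original game. So the value exists, and it is continuous because $|V-V_n|\le\eps_n|\mu|$.

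The same inequalities give $\oJ\ge\oJ_n-\eps_n|\mu|$ and $\uJ\le\uJ_n+\eps_n|\mu|$. By dominated convergence, $J_n\to J$ for each pair of strategies, so that $\liminf_n\oJ_n\ge\oJ$ and $\limsup_n\uJ_n\le\uJ$. Therefore
\[
\oJ=\lim_n\oJ_n=\sup_n\big(\oJ_n-\eps_n|\mu|\big),\qquad\uJ=\lim_n\uJ_n=\inf_n\big(\uJ_n+\eps_n|\mu|\big).
\]
This proves the semicontinuity in (b), while convexity and concavity hold because $J$ is affine in each strategy. It also gives $u^y_n\to u^y$ pointwise, and bounded convergence completes the proof of (a). Finally, the extrema in (c) are attained by (b) and compactness.\qed

\begin{thebibliography}{99}

\bibitem{APS} D.~Abreu, D.~Pearce and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58 (1990), 1041--1063.

\bibitem{BP} L.~D.~Brown and R.~Purves. Measurable selections of extrema. \emph{Ann. Statist.} 1 (1973), 902--912.

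\bibitem{CP} Y.~Cao and J.~Palczewski. Nonzero-sum stochastic exit games with singular belief dynamics. arXiv:2611.13841, 2026.

\bibitem{CL} S.~Christensen and K.~Lindensj\"o. General Markovian randomized equilibrium existence and construction in zero-sum Dynkin games for diffusions. arXiv:2412.09087, 2024.

\bibitem{CS} S.~Christensen and B.~Schultz. On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type. arXiv:2406.09820, 2024.

\bibitem{CTT} J.~Claisse, D.~Talay and X.~Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.} 54 (2016), 1017--1029.

\bibitem{DEG} T.~De Angelis, E.~Ekstr\"om and K.~Glover. Dynkin games with incomplete and asymmetric information. \emph{Math. Oper. Res.} 47 (2022), 560--586.

\bibitem{DHP} T.~De Angelis, D.~Hobson and J.~Palczewski. Perfect Bayesian equilibrium in a zero-sum stopping game with asymmetric foresight. arXiv:2611.37163, 2026.

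\bibitem{DMP} T.~De Angelis, N.~Merkulov and J.~Palczewski. On the value of non-Markovian Dynkin games with partial and asymmetric information. \emph{Ann. Appl. Probab.} 32 (2022), 1774--1813.

\bibitem{DPS} T.~De Angelis, J.~Palczewski and J.~Smith. Martingale theory for Dynkin games with asymmetric information. arXiv:2510.15616, 2025.

\bibitem{DM} B.~De Meyer. Repeated games, duality and the central limit theorem. \emph{Math. Oper. Res.} 21 (1996), 237--251.

\bibitem{DGM} J.-P.~D\'ecamps, F.~Gensbittel and T.~Mariotti. Mixed Markov-perfect equilibria in the continuous-time war of attrition. arXiv:2407.04878, 2024.

\bibitem{EP} E.~Ekstr\"om and G.~Peskir. Optimal stopping games for Markov processes. \emph{SIAM J. Control Optim.} 47 (2008), 684--702.

\bibitem{FLT} D.~Fudenberg, D.~Levine and J.~Tirole. Infinite-horizon models of bargaining with one-sided incomplete information. In \emph{Game-Theoretic Models of Bargaining}, Cambridge University Press, 1985, 73--98.

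\bibitem{GG} F.~Gensbittel and C.~Gr\"un. Zero-sum stopping games with asymmetric information. \emph{Math. Oper. Res.} 44 (2019), 277--302.

\bibitem{G} C.~Gr\"un. On Dynkin games with incomplete information. \emph{SIAM J. Control Optim.} 51 (2013), 4039--4065.

\bibitem{Kn} H.~Kneser. Sur un th\'eor\`eme fondamental de la th\'eorie des jeux. \emph{C. R. Acad. Sci. Paris} 234 (1952), 2418--2420.

\bibitem{K} N.~V.~Krylov. On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes. \emph{Math. USSR Izv.} 7 (1973), 691--709.

\bibitem{Ku} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{RS} F.~Riedel and J.-H.~Steg. Subgame-perfect equilibria in stochastic timing games. \emph{J. Math. Econom.} 72 (2017), 36--50.

\bibitem{R} D.~Rosenberg. Duality and Markovian strategies. \emph{Internat. J. Game Theory} 27 (1998), 577--597.

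\bibitem{TV} N.~Touzi and N.~Vieille. Continuous-time Dynkin games with mixed strategies. \emph{SIAM J. Control Optim.} 41 (2002), 1073--1088.

\end{thebibliography}

\end{document}
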